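\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\pr}{\noindent{\bf [Proof]} \qquad}
\newcommand{\prend}{\hfill \qed \medskip}
\newcommand{\1}{{\bf 1}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\CG}{{\cal G}}
\newcommand{\bZ}{{\mathbb Z}}

\begin{document}

\title{Weierstrass division values and orbifold construction of
the Leech lattice vertex operator algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $V$ be a strongly regular holomorphic vertex operator algebra (VOA) of
central charge $24$ whose weight one Lie algebra is nonzero and semisimple.
We give a short and uniform proof that the orbifold construction by the inner
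automorphism attached to the Weyl vectors of $V_1$ yields the Leech lattice
VOA. We multiply the twisted trace functions by the division values of the
Weierstrass $\wp$-function and compute one constant term. The strange formula
then finishes the proof. Neither the dimension formula of M\"oller and
Scheithauer nor any information on the Conway group is assumed, and there is
no case analysis.
\end{abstract}

\section{Introduction}

The strongly regular holomorphic vertex operator algebras (VOAs) of central
charge $24$ with $V_1\neq 0$ are now classified. There are $70$ of them, and
their weight one Lie algebras are the nonzero ones listed by Schellekens
\cite{Sch}. Uniform treatments of this classification are modelled on a fact
about lattices. A Niemeier lattice with Weyl vector $\rho$ and Coxeter number
$h>0$ is turned into the Leech lattice $\Lambda$ by the neighbor construction
along $\rho/h$ (see \cite{CS} and \cite{Bo}). The aim of this paper is to give
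a simple proof of the corresponding theorem for VOAs.

\begin{thm}\label{Main}
Let $V$ be a strongly regular holomorphic VOA of central charge $24$ such that
$V_1=\oplus_{j=1}^t\CG_j$ is a nonzero direct sum of simple Lie algebras. Let
$\rho_j$ be a Weyl vector and $h_j^\vee$ the dual Coxeter number of $\CG_j$,
and put
\[
\alpha=\sum_{j=1}^t \rho_j/h_j^\vee\in V_1,\qquad g=\exp(2\pi i\alpha(0)).
\]
Then $g$ has finite order, the orbifold construction $\tilde V(g)$ is defined,
and $\tilde V(g)$ is isomorphic to the Leech lattice VOA $V_\Lambda$.
\end{thm}

As in \cite{CLM}, $\alpha$ is called a W-element. Since an orbifold
construction can be reversed \cite{EMS}, the theorem implies that every such
$V$ is a cyclic orbifold of $V_\Lambda$.

Theorem \ref{Main} is due to van Ekeren, Lam, M\"oller and Shimakura
\cite{ELMS} and to M\"oller and Scheithauer \cite{MS}. Their proofs combine
Kac's very strange formula with the dimension formula of \cite{MS}, which
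extends earlier formulas for special orders \cite{Mon,EMS2}. Most of the work
lies in the dimension formula. One constructs a vector-valued Eisenstein series
of weight $2$ for a Weil representation, determines its Fourier coefficients,
and pairs it with the characters of the modules of $V^{\langle g\rangle}$. The
resulting bound is a combination of the numbers $\dim V_1^{\langle g^d\rangle}$.
To compare it with the very strange formula, one must either know that $g$ is
quasirational on $V_1$ \cite{ELMS} or average over the generators of
$\langle g\rangle$ \cite{MS}. Chigira, Lam and Miyamoto \cite{CLM} gave another
proof, which avoids the dimension formula. It uses a Lorentzian construction,
computer data on subgroups of the Conway group, and a case analysis.

We will deduce Theorem \ref{Main} from the following inequality, where
$B(x)=x^2-x+\frac16$ is the second Bernoulli polynomial.

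\begin{prop}\label{Bound}
Let $V$ be a strongly regular holomorphic VOA of central charge $24$. Let
$g\in\Aut(V)$ have order $N$ and satisfy Condition (O) of \S\ref{sec:orb}. If
$e^{2\pi ix_1},\dots,e^{2\pi ix_d}$ with $0\leq x_l<1$ are the eigenvalues of
$g$ on $V_1$, counted with multiplicity, then
\begin{equation}\label{eq:bound}
\dim\tilde V(g)_1\leq 24+6N\sum_{l=1}^d B(x_l).
\end{equation}
\end{prop}

The overall strategy is that of \cite{MS} and \cite{ELMS}: bound
$\dim\tilde V(g)_1$ through the constant term of a modular form of weight $2$,
and evaluate the bound by a strange formula. The simplification lies in the
choice of the form. The twisted trace functions of $g$ are permuted by
$SL_2(\bZ)$ in the same way as the values of $\wp$ at the $N$-division points.
Hence the sum of their products is modular of weight $2$, and the classical
expansion of $\wp$ gives its constant term with all signs visible. This
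replaces the construction and the coefficient calculation of the Eisenstein
series in \cite{MS}. Moreover, the bound comes out in a form which can be
evaluated directly at a W-element, so no quasirationality or averaging is
needed. (By the calculation in \cite[\S 2.3]{MS}, the bound of \cite{MS} is the
mean of the right side of \eqref{eq:bound} over the generators of
$\langle g\rangle$.)

In \S 2, we state the known results on $V_1$ and on cyclic orbifolds that we
use. All of them are also used in \cite{ELMS}. In \S 3, we prove Proposition
\ref{Bound}. In \S 4, we show that the automorphism given by a W-element
satisfies Condition (O) and that the sum in \eqref{eq:bound} vanishes for it.
Theorem \ref{Main} follows in \S 5.

\section{Preliminary results}

A VOA is strongly regular if it is rational, $C_2$-cofinite, self-dual and of
CFT-type. Such a VOA is simple. From now on, $(V,Y,\1,\omega)$ is a strongly
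regular holomorphic VOA of central charge $24$. We write
$Y(u,z)=\sum u(n)z^{-n-1}$ and $Y(\omega,z)=\sum L(n)z^{-n-2}$, and we define
$\langle u,v\rangle$ for $u,v\in V_1$ by $u(1)v=\langle u,v\rangle\1$.

\subsection{The weight one Lie algebra}

Let $\CG$ be a simple Lie algebra. We normalize its invariant form
$(\cdot|\cdot)$ so that long roots have norm $2$, and use this form to identify
a Cartan subalgebra with its dual. Let $\Phi^+$ be the set of positive roots,
$\theta$ the highest root and $\rho$ the Weyl vector. Then
\begin{equation}\label{eq:Lie}
(\rho|\theta)=h^\vee-1,\qquad
\sum_{\beta\in\Phi^+}(\rho|\beta)^2=h^\vee(\rho|\rho),\qquad
12(\rho|\rho)=h^\vee\dim\CG .
\end{equation}
The second identity holds because the Killing form is $2h^\vee(\cdot|\cdot)$.
The third is the strange formula of Freudenthal and de Vries (see \cite{Kac}).

The next proposition collects results of Dong and Mason
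(\cite[Theorem 3, (1.1) and Proposition 4.1]{DM1} and \cite{DM2}).

\begin{prop}\label{DM}
Assume $V_1\neq0$. \\
(1) Either $V\cong V_\Lambda$ or $V_1$ is semisimple. \\
(2) Let $V_1=\oplus_{j=1}^t\CG_j$ be semisimple, and define the level $k_j$ by
$\langle\cdot,\cdot\rangle=k_j(\cdot|\cdot)$ on $\CG_j$. Then each $k_j$ is a
positive integer and
\begin{equation}\label{eq:level}
\frac{h_j^\vee}{k_j}=\frac{\dim V_1-24}{24}.
\end{equation}
In particular, $\dim V_1>24$. Furthermore, $V_1$ generates the simple affine
VOA $\otimes_j L_{\CG_j}(k_j,0)$, whose Sugawara element is $\omega$.
\end{prop}

In case (2), $V$ is a direct sum of integrable highest weight modules of the
affine Lie algebra \cite{FZ}, and these are unitary \cite[Theorem 11.7]{Kac}.
Since $\omega$ is the Sugawara element, $V$ has a positive definite Hermitian
form such that
\begin{equation}\label{eq:unitary}
L(n)^*=L(-n),\qquad u(n)^*=u(-n)
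\end{equation}
for all $n\in\bZ$ and all $u$ in the real span of the coroots.

\subsection{Cyclic orbifolds}\label{sec:orb}

Let $g\in\Aut(V)$ have finite order $N$. Set $\xi=e^{2\pi i/N}$,
$\bZ_N=\bZ/N\bZ$ and $q=e^{2\pi i\tau}$, where $\tau$ lies in the upper half
plane. For each $m\in\bZ_N$, there is a unique irreducible $g^m$-twisted
$V$-module $T^m$ \cite{DLM}. The orbifold construction is defined under the
following condition.

\medskip
\noindent{\it Condition (O):} \ The weights of every $T^m$ lie in
$\frac1N\bZ$, and they are positive if $m\neq0$ in $\bZ_N$.
\medskip

That is, $g$ is of type $0$ and satisfies the positivity condition. We follow
the convention of \cite{EMS} for twisted modules. The opposite convention
interchanges $T^m$ and $T^{-m}$, and changes neither Condition (O) nor
$\tilde V(g)$.

\begin{thm}[{\cite[\S 3 and \S 5]{EMS}}]\label{Orb}
Assume Condition (O). Then there are decompositions
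$T^m=\oplus_{n\in\bZ_N}T^{m,n}$ into irreducible $V^{\langle g\rangle}$-modules,
with $T^{0,n}=\{v\in V\mid gv=\xi^nv\}$, which have the following properties.\\
(1) $\tilde V(g)=\oplus_{m\in\bZ_N}T^{m,0}$ is a strongly regular holomorphic
VOA of central charge $24$.\\
(2) The characters $\chi_{m,n}(\tau)=\tr_{T^{m,n}}\,q^{L(0)-1}$ are holomorphic
on the upper half plane and satisfy
\[
\chi_{m,n}(\tau+1)=\xi^{mn}\chi_{m,n}(\tau),\qquad
\chi_{m,n}(-1/\tau)=\frac1N\sum_{m',n'\in\bZ_N}\xi^{-mn'-m'n}\chi_{m',n'}(\tau).
\]
\end{thm}

\section{Orbifold construction and the Weierstrass function}

In this section, $g$ is any automorphism of order $N$ satisfying Condition (O).
Indices of $T^{m,n}$ and $\chi_{m,n}$ are read modulo $N$. We put
\[
f(x)=\frac{x}{(1-x)^2}=\frac{1}{x-2+x^{-1}} ,
\]
so that $f(x^{-1})=f(x)$, and $f(x)=\sum_{n\geq1}nx^n$ for $|x|<1$.

\subsection{Division values}

Let $\wp(z;\tau)$ be the Weierstrass function of the lattice $\bZ\tau+\bZ$. For
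$a,b\in\bZ_N$, define
\[
P_{a,b}(\tau)=\frac{1}{(2\pi i)^2}\,\wp\Big(\frac{a\tau+b}{N};\tau\Big)
\quad\text{if }(a,b)\neq(0,0),\qquad P_{0,0}(\tau)=0.
\]
These functions are holomorphic on the upper half plane. Since
$\wp(z;\tau+1)=\wp(z;\tau)$ and $\wp(z;-1/\tau)=\tau^2\wp(\tau z;\tau)$, we have
\begin{equation}\label{eq:P}
P_{a,b}(\tau+1)=P_{a,a+b}(\tau),\qquad P_{a,b}(-1/\tau)=\tau^2P_{b,-a}(\tau).
\end{equation}
The classical expansion of $\wp$ (see \cite[Theorem I.6.2]{Sil}) is
\[
\frac{\wp(z;\tau)}{(2\pi i)^2}=E(\tau)+\sum_{l\in\bZ}f(q^le^{2\pi iz}),\qquad
E(\tau)=\frac1{12}-2\sum_{l\geq1}f(q^l)=\frac1{12}-2q+\cdots.
\]
Set $c_b=f(\xi^b)$ for $0\neq b\in\bZ_N$ and $c_0=-\frac1{12}$. Substituting
$z=(a\tau+b)/N$, we obtain
\begin{equation}\label{eq:Pexp}
P_{a,b}=E+\delta_{a,0}\,c_b
+\sum_{m,n\geq1}n\big(\delta_{a,m}\,\xi^{bn}+\delta_{a,-m}\,\xi^{-bn}\big)q^{mn/N},
\end{equation}
where $\delta$ is the Kronecker delta on $\bZ_N$. This formula also holds for
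$(a,b)=(0,0)$, because its right side is then $\frac1{12}+c_0=0$.

\begin{lmm}\label{Fourier}
We have $\sum_{b\in\bZ_N}c_b\,\xi^{bn}=-\frac{N^2}{2}B(n/N)$ for $0\leq n\leq N$.
\end{lmm}

\pr
The right side is $s_n=\frac{n(N-n)}{2}-\frac{N^2}{12}$. Since $s_0=s_N$, we
may regard $s_n$ as a function on $\bZ_N$ and write $s_n=\sum_b c'_b\,\xi^{bn}$.
Its second difference is
\[
s_{n+1}-2s_n+s_{n-1}=N\delta_{n,0}-1=\sum_{b\neq0}\xi^{bn}.
\]
Hence $(\xi^b-2+\xi^{-b})c'_b=1$ for $b\neq0$, that is, $c'_b=c_b$. Finally,
$c'_0$ is the mean value of $s_n$, which is
$\frac{N^2-1}{12}-\frac{N^2}{12}=c_0$.
\prend

\subsection{Proof of Proposition \ref{Bound}}

Consider the twisted trace functions
$Z_{a,b}=\sum_{n\in\bZ_N}\xi^{bn}\chi_{a,n}$. By Theorem \ref{Orb} (2),
\begin{equation}\label{eq:Z}
Z_{a,b}(\tau+1)=Z_{a,a+b}(\tau),\qquad Z_{a,b}(-1/\tau)=Z_{b,-a}(\tau).
\end{equation}
By \eqref{eq:P} and \eqref{eq:Z}, the holomorphic function
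\[
F=\frac1N\sum_{a,b\in\bZ_N}P_{a,b}\,Z_{a,b}
\]
satisfies $F(\tau+1)=F(\tau)$ and $F(-1/\tau)=\tau^2F(\tau)$. The constant term
of its $q$-expansion is the integral of $F(\tau)d\tau$ along the arc of the
unit circle from $e^{2\pi i/3}$ to $e^{\pi i/3}=e^{2\pi i/3}+1$. The map
$\tau\mapsto-1/\tau$ preserves $F(\tau)d\tau$ and reverses this arc. Therefore,
the constant term is zero.

We next compute the same constant term from \eqref{eq:Pexp}. Using
$\sum_b\xi^{bn}Z_{a,b}=N\chi_{a,-n}$ and Lemma \ref{Fourier}, we get
\[
F=E\sum_{a\in\bZ_N}\chi_{a,0}
-\frac N2\sum_{n=0}^{N-1}B(n/N)\,\chi_{0,n}
+\sum_{m,n\geq1}n\,q^{mn/N}(\chi_{m,-n}+\chi_{-m,n}).
\]
By Theorem \ref{Orb} (1), $\sum_a\chi_{a,0}=q^{-1}+\dim\tilde V(g)_1+O(q)$. So
the first summand has constant term $\frac1{12}\dim\tilde V(g)_1-2$. The
constant term of $\chi_{0,n}$ is the multiplicity of $\xi^n$ as an eigenvalue
of $g$ on $V_1$, so the second summand has constant term
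$-\frac N2\sum_lB(x_l)$. The third summand has constant term
\[
C=\sum_{\substack{m,n\geq1\\ mn\leq N}}
n\big(\dim T^{m,-n}_{1-mn/N}+\dim T^{-m,n}_{1-mn/N}\big)\geq0,
\]
where the subscripts denote weights. These three numbers add up to zero. Thus
\begin{equation}\label{eq:exact}
\dim\tilde V(g)_1=24+6N\sum_{l=1}^dB(x_l)-12C,
\end{equation}
and Proposition \ref{Bound} follows.
\prend

\section{The automorphism given by a W-element}

From now on, $V$, $\alpha$ and $g$ are as in Theorem \ref{Main}. Each $V_n$ is
a finite dimensional module of the semisimple Lie algebra $V_1$, and $\alpha$
is a rational combination of coroots. Hence $\alpha(0)$ is semisimple on $V$,
and its eigenvalues are rational numbers with bounded denominators. So $g$ has
a finite order $N$, and the eigenvalues of $\alpha(0)$ lie in $\frac1N\bZ$.

\subsection{Eigenvalues on $V_1$}

For a positive root $\beta$ of $\CG_j$, the operator $\alpha(0)$ acts on the
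root spaces of $\pm\beta$ by $\pm x_\beta$, where
$x_\beta=(\rho_j|\beta)/h_j^\vee$. If $\theta_j$ is the highest root, then
\eqref{eq:Lie} gives
\begin{equation}\label{eq:x}
0<x_\beta\leq x_{\theta_j}=1-1/h_j^\vee .
\end{equation}

The following lemma is the case of Kac's very strange formula
\cite[(12.3.6)]{Kac} which is used in \cite{ELMS,MS}. It follows quickly from
\eqref{eq:Lie}.

\begin{lmm}\label{Strange}
In the notation of Proposition \ref{Bound}, $\sum_{l=1}^dB(x_l)=0$.
\end{lmm}

\pr
By \eqref{eq:x}, the numbers $x_l$ coming from $\CG_j$ are $0$ for the Cartan
subalgebra, and $x_\beta$ and $1-x_\beta$ for each $\beta\in\Phi_j^+$. Since
$B(1-x)=B(x)$, their contribution to the sum is
\[
\frac{\dim\CG_j}{6}+2\sum_{\beta\in\Phi_j^+}x_\beta^2
-2\sum_{\beta\in\Phi_j^+}x_\beta
=\frac{\dim\CG_j}{6}+\frac{2(\rho_j|\rho_j)}{h_j^\vee}
-\frac{4(\rho_j|\rho_j)}{h_j^\vee}=0 .
\]
Here we used $\sum_{\beta\in\Phi_j^+}\beta=2\rho_j$ and \eqref{eq:Lie}.
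\prend

\subsection{Twisted modules}

It remains to check that the orbifold construction is defined. By Li
\cite[Proposition 5.4]{Li2}, the module $T^m$ for $m\in\bZ$ can be realized on
the space $V$ with vertex operators
\[
Y^{T^m}(v,z)=Y(\Delta(m\alpha,z)v,z),\qquad
\Delta(u,z)=z^{u(0)}\exp\Big(\sum_{n\geq1}\frac{u(n)}{-n}(-z)^{-n}\Big).
\]
In particular, its Virasoro operators are
\begin{equation}\label{eq:Vir}
L^{T^m}(n)=L(n)+m\alpha(n)+\delta_{n,0}\,\frac{m^2\langle\alpha,\alpha\rangle}{2}.
\end{equation}
The next lemma is known (see \cite{ELMS}), and we include a proof for
completeness. Its last step is Li's argument for vacuum-like vectors
\cite{Li1}.

\begin{lmm}\label{CondO}
The automorphism $g$ satisfies Condition (O).
\end{lmm}

\pr
By the strange formula and \eqref{eq:level},
\[
\frac{\langle\alpha,\alpha\rangle}{2}
=\sum_{j=1}^t\frac{k_j}{h_j^\vee}\cdot\frac{\dim\CG_j}{24}
=\frac{\dim V_1}{\dim V_1-24}=1+\frac{k_1}{h_1^\vee}.
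\]
Since $1-1/h_1^\vee$ is an eigenvalue of $\alpha(0)$ by \eqref{eq:x},
$h_1^\vee$ divides $N$. Hence $\langle\alpha,\alpha\rangle/2\in\frac1N\bZ$, and
all weights of $T^m$ lie in $\frac1N\bZ$ by \eqref{eq:Vir}.

Now assume $g^m\neq1$, and write $Y'=Y^{T^m}$ and $L'(n)=L^{T^m}(n)$. For each
eigenvalue $s$ of $\alpha(0)$, choose a nonzero homogeneous vector $w_s$ of the
smallest $L(0)$-weight in the $s$-eigenspace. The operators $L(n)$ and
$\alpha(n)$ commute with $\alpha(0)$, so they annihilate $w_s$ for $n>0$. Let
$r_s$ be the $L'(0)$-weight of $w_s$. By \eqref{eq:Vir}, it is the smallest
$L'(0)$-weight in this eigenspace, so it suffices to show $r_s>0$. We have
$L'(1)w_s=0$, and $L'(-1)^*=L'(1)$ by \eqref{eq:unitary}. Therefore,
\[
\|L'(-1)w_s\|^2=2r_s\|w_s\|^2 ,
\]
and so $r_s\geq0$.

Suppose $r_s=0$. Then $L'(-1)w_s=0$. Since $g^m\neq1$, there is an eigenvalue
$s'$ of $\alpha(0)$ with $ms'\notin\bZ$. As
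$\Delta(m\alpha,z)w_{s'}=z^{ms'}w_{s'}$, we have
\[
\phi(z):=Y'(w_{s'},z)w_s=z^{ms'}Y(w_{s'},z)w_s ,
\]
which is nonzero because $V$ is simple \cite[Proposition 11.9]{DL}. The
$L(-1)$-derivative property of $T^m$ gives
\[
\frac{d}{dz}\phi(z)=[L'(-1),Y'(w_{s'},z)]w_s=L'(-1)\phi(z).
\]
Let $z^p$ be the lowest power of $z$ in $\phi(z)$. Then $p\in ms'+\bZ$, so
$p\neq0$. Hence $z^{p-1}$ occurs on the left side but not on the right side,
which is a contradiction.
\prend

\section{Proof of the main theorem}

By Lemma \ref{CondO} and Theorem \ref{Orb}, $\tilde V(g)$ is defined and is a
strongly regular holomorphic VOA of central charge $24$. Its weight one space
is nonzero, because it contains $\alpha\in V^{\langle g\rangle}=T^{0,0}$. By
Proposition \ref{Bound} and Lemma \ref{Strange},
\[
\dim\tilde V(g)_1\leq24 .
\]
Now apply Proposition \ref{DM} to $\tilde V(g)$. By (2), $\tilde V(g)_1$ is not
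semisimple. Hence $\tilde V(g)\cong V_\Lambda$ by (1), and Theorem \ref{Main}
is proved.
\prend

\begin{remark}
Since $\dim(V_\Lambda)_1=24$, formula \eqref{eq:exact} shows that $C=0$ for a
W-element. The terms of $C$ with $m=1$ then show that $T^{1}$ and $T^{-1}$ have
no nonzero vectors of weight less than $1$. In \cite[\S 5]{CLM}, this is proved
by a separate estimate and is one of the key steps toward Theorem \ref{Main}.
\end{remark}

\end{document}
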